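\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\e}{{\mathrm e}}
\newcommand{\R}{\mathbb R}
\newcommand{\tin}{\mathrm{in}}
\newcommand{\tout}{\mathrm{out}}
\newcommand{\pv}{\operatorname{p.v.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Entry-exit formulas for degenerate turning points]{A short proof of the entry-exit formulas for degenerate turning points in planar slow-fast systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the two main theorems of Huzak and Kristiansen (Nonlinearity 2026) on planar slow-fast systems with an invariant line, whose slow flow has a zero of even order $2n$ at the turning point. The proof treats all $n\ge1$ together and uses neither a blow-up of the vector field nor normal form theory. A single change of the dependent variable turns the passage along the line into a regular perturbation problem, and the degeneracy is confined to one explicit integral. The argument also gives a stronger conclusion. For $n=1$, the Dulac map was known to be $C^k$ in $(\epsilon,\epsilon\log\epsilon^{-1})$ for each $k$. We show that it is $C^\infty$ in $\epsilon$, because the logarithms from the two sides of the turning point cancel. The same holds for the control functions when $n\ge2$.

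\smallskip
\noindent\textbf{keywords.} Entry-exit, slow-fast systems, turning point, Dulac map, the Dumortier-Roussarie-Rousseau program.
\end{abstract}

\maketitle

\section{Introduction}

Consider the slow-fast system
\begin{equation}\label{eq:xy}
\begin{aligned}
\dot x&=\epsilon f(x,\epsilon)+y\,g(x,y,\epsilon),\\
\dot y&=-xy,
\end{aligned}
\end{equation}
with smooth $f$ and $g$ and a small parameter $\epsilon\ge0$. The invariant line $\{y=0\}$ attracts for $x>0$ and repels for $x<0$. If $f<0$, an orbit starting at $(x_\tin,\delta)$, with $x_\tin>0$, drops towards the line, follows it past the turning point $x=0$, and may come back to the height $\delta$ at a point $(\Delta(x_\tin,\epsilon),\delta)$. The entry-exit problem asks for the limit and the regularity of the Dulac map $\Delta$ as $\epsilon\to0$.

When $f(x,0)$ has no zeros, the answer is classical: the integral of $x/f(x,0)$ between the limiting points of arrival and departure vanishes, and $\Delta$ is smooth up to $\epsilon=0$. Results of this kind have been proved by comparison with separable equations \cite{Sch}, by estimates on variational equations \cite{DM}, by blow-up \cite{DMS} and by the exchange lemma \cite{Hsu17}. Non-vertical fast fibers are treated in \cite{Hsu19} and, with parameters, in \cite{Lu}.

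Huzak and Kristiansen \cite{HK} studied the degenerate case where $f(x,0)$ has a zero of order $2n$ at $x=0$. For $n=1$ this case arises from the graphics $(I_2^1)$ and $(I_4^1)$ of the Dumortier-Roussarie-Rousseau program \cite{DRR}. They found an entry-exit formula in terms of principal values for $n=1$, and showed that for $n\ge2$ there is in general no entry-exit relation. Their proof uses two successive blow-ups, the analysis of a line of resonant saddles from \cite{DMS}, and finitely smooth normal forms from \cite{ZR}, with separate arguments for $n=1$ and $n\ge2$. It gives $C^k$-smoothness in $(\epsilon,\epsilon\log\epsilon^{-1})$. After their Theorem~2.4 they leave open whether the logarithm can be removed for $n=1$, and they expect that it cannot. (Our references to \cite{HK} follow the arXiv version.)

In this paper we reprove both theorems and remove the logarithm from the Dulac map. The starting point is that the quantity
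\[
w=\epsilon\log y^{-1}-\int^x\frac{s}{f(s,\epsilon)}\,ds
\qquad\text{satisfies}\qquad dw=\frac gf\,dy
\]
along the orbits of \eqref{eq:xy}. Near the point of arrival this is a smooth differential equation in the variable $z=1/\log y^{-1}$, including at $z=0$. Near the turning point $y$ is exponentially small while $1/f$ is only polynomially large, so $w$ is constant up to flat terms. It remains to expand $\int s/f(s,\epsilon)\,ds$ in $\epsilon$, which is a calculus exercise. We use only smooth dependence of solutions on parameters, the implicit function theorem, Taylor's formula and Borel's lemma. No result of \cite{HK} is assumed.

Several ingredients come from earlier work. The function $w$ is the first integral of the separable case $g=0$, in the spirit of Schecter \cite{Sch}. The variable $z$ is due to De Maesschalck and Schecter \cite{DMS}, who also straighten the slow flow in a related way. Hsu \cite{Hsu17} used $\epsilon\log y^{-1}$ to make the middle part of the passage a regular perturbation problem. Lemma~\ref{lem:J} is a simple case of the singular asymptotics lemma of Br\"uning and Seeley \cite{BS}, see also \cite{GG}. We prove it directly, with a splitting and a use of Borel's lemma like those in \cite{DMS}. The structure of divergence integrals near general turning points was studied in \cite{DMD}. Our contribution is to reduce the degenerate problem to the two regular equations \eqref{eq:corner} and \eqref{eq:middle} and one quadrature, and to observe the cancellation.

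The model and the theorems are stated in Section~\ref{sec:results}. Section~\ref{sec:reduction} contains the reduction, for all $n$. The theorems are deduced in Sections~\ref{sec:n1} and~\ref{sec:n2}, and Section~\ref{sec:DRR} applies the first of them to the graphics mentioned above.

\section{Slow-fast model and statement of results}\label{sec:results}

\subsection{The model}
We work in the setting of \cite{HK}. Let $n\ge1$ and take, in \eqref{eq:xy},
\begin{equation}\label{eq:f}
f(x,\epsilon)=\sum_{i=0}^{2n-1}\lambda_i\epsilon^{2n-i}x^i+x^{2n}\zeta(x,\epsilon),\qquad \zeta(0,0)=-1,
\end{equation}
where $\zeta$ and $g$ are smooth and $\lambda=(\lambda_0,\dots,\lambda_{2n-1})$ lies in a compact set $\Lambda\subset\R^{2n}$, possibly a single point. Put
\[
P_\lambda(v)=\lambda_0+\lambda_1v+\dots+\lambda_{2n-1}v^{2n-1}-v^{2n}.
\]
We assume throughout that, for a compact interval $I$ with $0$ in its interior,
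\begin{equation}\label{eq:hyp}
\zeta(x,0)<0\quad\forall\,x\in I,\qquad P_\lambda(v)<0\quad\forall\,v\in\R,\ \lambda\in\Lambda.
\end{equation}

For $\epsilon=0$, the fast fibers solve
\begin{equation}\label{eq:fiber}
\frac{dx}{dy}=-\frac{g(x,y,0)}{x}.
\end{equation}
Fix $\delta\in(0,1)$ and compact intervals $I_\tin\subset(0,\infty)$ and $I_\tout\subset(-\infty,0)$. For $x_0\in I_\tin\cup I_\tout$, we assume that the solution $\psi(x_0,y)$ of \eqref{eq:fiber} with $\psi(x_0,\delta)=x_0$ exists and is nonzero for $0\le y\le\delta$, and that its \emph{base point} $x_0^b:=\psi(x_0,0)$ lies in $I$. The map $x_0\mapsto x_0^b$ is a flow map of a scalar equation, so it is smooth with positive derivative.

These assumptions survive a small enlargement of $I$, and then of $I_\tin$, $I_\tout$ and $\Lambda$. We may therefore suppose that all base points are interior to $I$.

Smooth means $C^\infty$. On a closed box it means that all derivatives extend continuously to the boundary, or equivalently that the function has a smooth extension to a neighborhood. We usually omit $\lambda$ from the notation. All functions constructed below are jointly smooth in $\lambda$, and all estimates are uniform in $\lambda$. The number $\epsilon_0>0$ is decreased finitely many times without comment.

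\begin{lemma}\label{lem:sign}
There are $a,c>0$ such that
\begin{equation}\label{eq:sign}
f(x,\epsilon)\le-c\,(x^2+\epsilon^2)^n\qquad\forall\,x\in I,\ |\epsilon|\le a.
\end{equation}
\end{lemma}
\begin{proof}
We have $f=p+x^{2n}(\zeta+1)$, where $p(x,\epsilon)=\epsilon^{2n}P_\lambda(x/\epsilon)$ is a homogeneous polynomial of degree $2n$ with $p(x,0)=-x^{2n}$. By \eqref{eq:hyp}, $p$ is negative definite. Since $\zeta(0,0)+1=0$, the inequality holds near the origin. At the other points of $I\times\{0\}$ we have $f=x^{2n}\zeta(x,0)<0$, and compactness finishes the proof.
\end{proof}

We fix $a$ so small that, in addition, $[-a,a]$ contains no base point. In particular $[-a,a]\subset I$.

\subsection{Statement of the main results}
For $\epsilon>0$, we write $\Delta(x_\tin,\epsilon)$ for the $x$-coordinate of the first return of the orbit of $(x_\tin,\delta)$ to $\{y=\delta\}$, if it exists. Principal values are taken symmetrically at $0$ and at $\infty$.

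\begin{theorem}\label{thm:1}
Let $n=1$. Suppose that for all $x_\tin\in I_\tin$ and $\lambda\in\Lambda$ there is $x_\tout=\Delta_0(x_\tin)\in I_\tout$ with
\begin{equation}\label{eq:EE}
\pv\int_{x_\tout^b}^{x_\tin^b}\frac{ds}{s\,\zeta(s,0)}+\pv\int_{-\infty}^{\infty}\frac{v}{P_\lambda(v)}\,dv=0.
\end{equation}
Then there is $\epsilon_0>0$ such that $\Delta$ is defined on $I_\tin\times(0,\epsilon_0]$ and
\[
\Delta(x_\tin,\epsilon)=\Delta_0(x_\tin)+\phi(x_\tin,\epsilon),
\]
where $\phi$ is $C^\infty$ on $I_\tin\times[0,\epsilon_0]$ and $\phi(x_\tin,0)=0$.
\end{theorem}

This contains \cite[Theorem~2.4]{HK}, where $\phi$ is a $C^k$ function of $(x_\tin,\epsilon,\epsilon\log\epsilon^{-1})$.

For $n\ge2$, the integral
\[
M(\lambda):=\int_{-\infty}^\infty\frac{v}{P_\lambda(v)}\,dv
\]
converges absolutely, since $P_\lambda$ has degree at least $4$ and no real zeros. The next result is \cite[Theorem~2.7]{HK}, with $C^\infty$ in place of $C^k$.

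\begin{theorem}\label{thm:2}
Let $n\ge2$. There is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, $x_\tin\in I_\tin$ and $x_\tout\in I_\tout$, the forward orbit of $(x_\tin,\delta)$ and the backward orbit of $(x_\tout,\delta)$ first meet $\{x=0\}$ at heights $\e^{-1/z_\tin}$ and $\e^{-1/z_\tout}$, where
\begin{equation}\label{eq:z}
\begin{aligned}
z_\tin&=\epsilon^{2n-1}\left(\frac{1}{-\int_0^\infty\frac{v}{P_\lambda(v)}dv}+\phi_\tin(x_\tin,\epsilon,\epsilon\log\epsilon^{-1})\right),\\
z_\tout&=\epsilon^{2n-1}\left(\frac{1}{\int_{-\infty}^0\frac{v}{P_\lambda(v)}dv}+\phi_\tout(x_\tout,\epsilon,\epsilon\log\epsilon^{-1})\right).
\end{aligned}
\end{equation}
The functions $\phi_{\tin/\tout}$ are $C^\infty$ on $I_{\tin/\tout}\times[0,\epsilon_0)\times[0,\epsilon_0\log\epsilon_0^{-1})$, and $\phi_{\tin/\tout}(\cdot,0,0)=0$. If $M(\lambda)\ne0$, then for all small $\epsilon>0$ we have $z_\tin\ne z_\tout$ on $I_\tin\times I_\tout$, and $\Delta(\cdot,\epsilon)$ maps no point of $I_\tin$ into $I_\tout$.
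\end{theorem}

Near a regular zero of $M$, one component of $\lambda$ serves as a control parameter. The following is \cite[Corollary~2.9]{HK}, again without the logarithm.

\begin{cor}\label{cor:control}
Let $n\ge2$, and suppose that $M(\lambda^0)=0$ and $\partial_{\lambda_l}M(\lambda^0)\ne0$ for some $\lambda^0\in\Lambda$ and some $l$. Let $\widehat\lambda$ denote the components of $\lambda$ other than $\lambda_l$. Then there is a $C^\infty$ function $L(x_\tin,x_\tout,\epsilon,\widehat\lambda)$, defined for $(x_\tin,x_\tout,\epsilon)\in I_\tin\times I_\tout\times[0,\epsilon_0]$ and $\widehat\lambda$ near $\widehat\lambda^0$, such that $L(x_\tin,x_\tout,0,\widehat\lambda^0)=\lambda_l^0$ and such that $\Delta(x_\tin,\epsilon)=x_\tout$ whenever $\epsilon>0$ and $\lambda_l=L(x_\tin,x_\tout,\epsilon,\widehat\lambda)$.
\end{cor}

\section{Reduction to a quadrature}\label{sec:reduction}

In this section $n\ge1$ is arbitrary.

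\subsection{The passage to $x=0$}

\begin{proposition}\label{prop:passage}
For $0<\epsilon\le\epsilon_0$, the forward orbit of $(x_\tin,\delta)$ and the backward orbit of $(x_\tout,\delta)$ reach $\{x=0\}$ transversally. The heights $y_\tin$ and $y_\tout$ of the first intersections satisfy
\begin{equation}\label{eq:heights}
\begin{aligned}
\epsilon\log y_\tin&=\int_0^{a}\frac{s\,ds}{f(s,\epsilon)}+W_\tin(x_\tin,\epsilon),\\
\epsilon\log y_\tout&=\int_0^{-a}\frac{s\,ds}{f(s,\epsilon)}+W_\tout(x_\tout,\epsilon),
\end{aligned}
\end{equation}
where $W_{\tin/\tout}$ is smooth on $I_{\tin/\tout}\times[0,\epsilon_0]$ and
\begin{equation}\label{eq:W0}
W_\tin(x_\tin,0)=\int_a^{x_\tin^b}\frac{s\,ds}{f(s,0)},\qquad
W_\tout(x_\tout,0)=\int_{-a}^{x_\tout^b}\frac{s\,ds}{f(s,0)}.
\end{equation}
\end{proposition}

\begin{proof}
The change $(x,t)\mapsto(-x,-t)$ preserves the form of \eqref{eq:xy} and our assumptions, and replaces $f(x,\epsilon)$ by $f(-x,\epsilon)$. So it suffices to treat the forward orbit. Let $b=\max I$ and define
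\[
U(x,\epsilon)=-\int_a^x\frac{s\,ds}{f(s,\epsilon)},\qquad w=U(x,\epsilon)+\epsilon\log y^{-1}.
\]
By \eqref{eq:sign}, $U$ is increasing for $0<x\le b$, and it vanishes at $x=a$. For $x$ in a neighborhood of $[a,b]$ it is smooth up to $\epsilon=0$, with $\partial_xU>0$. Along orbits,
\begin{equation}\label{eq:wdot}
\dot w=-\frac xf(\epsilon f+yg)+\epsilon x=-\frac{xyg}{f}=\frac gf\,\dot y.
\end{equation}
We follow the orbit in three steps.

\smallskip
\emph{Step 1: down the fiber.} The base points $x_\tin^b$ lie in $(a,b)$. Choose $\delta_1\in(0,\delta]$ such that $a<\psi(x_\tin,y)<b$ for all $x_\tin\in I_\tin$ and $0\le y\le\delta_1$. On $\delta_1\le y\le\delta$, the equation $dx/dy=-(g+\epsilon f/y)/x$ is a regular perturbation of \eqref{eq:fiber}. Hence the orbit reaches $\{y=\delta_1\}$ within $x>0$, and the value $w_1(x_\tin,\epsilon)$ of $w$ there is smooth up to $\epsilon=0$.

\smallskip
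\emph{Step 2: from $y=\delta_1$ to $x=a$.} Near $[a,b]$ we can use $u=U(x,\epsilon)$ as a coordinate in place of $x$. Multiplying $g/f$ by a cut-off function of $x$, we obtain a smooth function $G(u,y,\epsilon)$ on $\R\times[0,\delta_1]\times[0,\epsilon_0]$ which vanishes for large $|u|$ and satisfies
\[
G(U(x,\epsilon),y,\epsilon)=\frac{g(x,y,\epsilon)}{f(x,\epsilon)}\qquad\text{for }a\le x\le b.
\]
Put $y=\e^{-1/z}$ and $\delta_1=\e^{-1/z_1}$, so that $u=w-\epsilon/z$. As long as $a\le x\le b$, equation \eqref{eq:wdot} reads
\begin{equation}\label{eq:corner}
\frac{dw}{dz}=z^{-2}\e^{-1/z}\,G\!\left(w-\frac\epsilon z,\ \e^{-1/z},\ \epsilon\right),\qquad w|_{z=z_1}=w_1(x_\tin,\epsilon).
\end{equation}
Every derivative of $G$ is bounded. Therefore each partial derivative of the right-hand side with respect to $(z,w,\epsilon)$ is $\mathcal O(z^{-N}\e^{-1/z})$ for some $N$, uniformly in $w\in\R$ and $\epsilon$. Extended by zero to $z=0$, the right-hand side is thus smooth and bounded. It follows that the solution $w(z,x_\tin,\epsilon)$ of \eqref{eq:corner} exists and is smooth on $[0,z_1]\times I_\tin\times[0,\epsilon_0]$.

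For $\epsilon=0$ this solution is $U(\psi(x_\tin,\e^{-1/z}),0)$, which lies strictly between $0$ and $U(b,0)$. By compactness there is $m>0$ such that, for small $\epsilon$,
\[
m\le w(z,x_\tin,\epsilon)<U(b,\epsilon)\qquad\forall\,z\in[0,z_1].
\]
The function $zw-\epsilon$ equals $-\epsilon$ at $z=0$ and is positive for $z>\epsilon/m$. On $[0,\epsilon/m]$ its $z$-derivative $w+z\,\partial_zw$ is at least $m/2$ for small $\epsilon$. So it has a unique zero $Z(x_\tin,\epsilon)$, which is smooth by the implicit function theorem, and $Z(x_\tin,0)=0$.

For $\epsilon>0$ and $Z\le z\le z_1$ we have $0\le w-\epsilon/z<U(b,\epsilon)$, that is, $a\le x<b$. On this interval the cut-off is not felt and \eqref{eq:corner} describes the true orbit. The orbit therefore reaches $\{x=a\}$ at $z=Z$, where $w$ takes the value
\[
w_a(x_\tin,\epsilon):=w(Z(x_\tin,\epsilon),x_\tin,\epsilon)\ge m.
\]
This function is smooth, and $w_a(x_\tin,0)=U(x_\tin^b,0)$.

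\smallskip
\emph{Step 3: from $x=a$ to $x=0$.} Fix $m'>\max w_a$ and consider the rectangle $0\le x\le a$, $m/2\le w\le m'$. There $U\le0$, so that
\[
y=\e^{(U(x,\epsilon)-w)/\epsilon}\le\e^{-m/(2\epsilon)},
\]
whereas $f\le-c\epsilon^{2n}$ by \eqref{eq:sign}. Hence $\dot x=\epsilon f+yg\le-\frac c2\epsilon^{2n+1}$ for small $\epsilon>0$, and \eqref{eq:wdot} becomes
\begin{equation}\label{eq:middle}
\frac{dw}{dx}=-\frac{x\,y\,g}{f\,(\epsilon f+yg)},\qquad w|_{x=a}=w_a(x_\tin,\epsilon),
\end{equation}
with $y$ regarded as the above function of $(x,w,\epsilon)$. Each partial derivative of $1/f$, and hence of $U$, is $\mathcal O(\epsilon^{-N})$ for some $N$. Consequently each partial derivative of $y$ is $\mathcal O(\epsilon^{-N}\e^{-m/(2\epsilon)})$, and each partial derivative of $g$ and of $1/(\epsilon f+yg)$ is $\mathcal O(\epsilon^{-N})$, with $N$ depending on the derivative. Because of its factor $y$, the right-hand side of \eqref{eq:middle} therefore extends smoothly by zero to $\epsilon=0$.

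For $\epsilon=0$ the solution is constant. For small $\epsilon$ it thus stays in the rectangle for $0\le x\le a$, and it depends smoothly on $(x_\tin,\epsilon)$. Set $W_\tin=-w|_{x=0}$. The definition of $w$ gives \eqref{eq:heights}, and $W_\tin(x_\tin,0)=-U(x_\tin^b,0)$ is \eqref{eq:W0}.
\end{proof}

\begin{lemma}\label{lem:match}
For $x_\tin\in I_\tin$, $x_\tout\in I_\tout$ and $0<\epsilon\le\epsilon_0$, we have $\Delta(x_\tin,\epsilon)=x_\tout$ if and only if $y_\tin=y_\tout$.
\end{lemma}
\begin{proof}
Along orbits, $y$ decreases in $x>0$ and increases in $x<0$. If $y_\tin=y_\tout$, the two arcs of Proposition~\ref{prop:passage} therefore join to give the first return.

Conversely, suppose that $\Delta(x_\tin,\epsilon)=x_\tout$. The forward arc is a graph $x=\gamma(y)$ over $[y_\tin,\delta]$, and at its end the orbit enters the region $\{y_\tin<y<\delta,\ x<\gamma(y)\}$. Before its return to $\{y=\delta\}$, the orbit can neither meet the graph, by uniqueness, nor cross the bottom, where $\dot y>0$. So $y_\tin$ is the minimum of $y$ on the orbit from $(x_\tin,\delta)$ to $(x_\tout,\delta)$. By the same argument in reversed time, so is $y_\tout$.
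\end{proof}

\subsection{The integral across the turning point}
For a smooth function $\Psi(s,\sigma)$ on $[-a,a]\times[-1,1]$, put
\[
J[\Psi](\epsilon)=\int_\epsilon^a\Psi\Big(s,\frac\epsilon s\Big)\frac{ds}{s},\qquad 0<\epsilon\le a.
\]
We call the coefficients $\kappa_j$ of $(s\sigma)^j$ in the Taylor series of $\Psi$ at the origin its \emph{diagonal coefficients}.

\begin{lemma}\label{lem:J}
If $C(\epsilon)$ is a smooth function with Taylor series $\sum_j\kappa_j\epsilon^j$ at $0$, then $J[\Psi]-C\log\epsilon^{-1}$ extends smoothly to $\epsilon=0$.
\end{lemma}
\begin{proof}
By Taylor's formula,
\[
\Psi(s,\sigma)=\kappa_0+s\,\alpha_1(s)+\sigma\,\alpha_2(\sigma)+s\sigma\,\Psi_1(s,\sigma)
\]
with smooth $\alpha_1$, $\alpha_2$ and $\Psi_1$. The diagonal coefficients of $\Psi_1$ are $\kappa_1,\kappa_2,\dots$. Since $s\sigma=\epsilon$ on the path of integration,
\begin{equation}\label{eq:rec}
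J[\Psi]=\kappa_0\log\frac a\epsilon+\int_\epsilon^a\alpha_1(s)\,ds+\int_{\epsilon/a}^1\alpha_2(\sigma)\,d\sigma+\epsilon J[\Psi_1].
\end{equation}
Applying this $N$ times, we find
\[
J[\Psi]-C\log\epsilon^{-1}=S_N+\epsilon^N\big(J[\Psi_N]+R_N\log\epsilon^{-1}\big)
\]
with smooth functions $S_N(\epsilon)$, $R_N(\epsilon)$ and $\Psi_N(s,\sigma)$. For any smooth $\Theta$ we have
\[
J[\Theta]=\mathcal O(\log\epsilon^{-1}),\qquad \epsilon\,\partial_\epsilon J[\Theta]=J[\sigma\partial_\sigma\Theta]-\Theta(\epsilon,1).
\]
By induction, $\partial_\epsilon^jJ[\Psi_N]=\mathcal O(\epsilon^{-j}\log\epsilon^{-1})$ for all $j$. Hence the derivatives of order less than $N$ of $\epsilon^N(J[\Psi_N]+R_N\log\epsilon^{-1})$ tend to zero with $\epsilon$, and $J[\Psi]-C\log\epsilon^{-1}$ is $C^{N-1}$ up to $\epsilon=0$. As $N$ is arbitrary, the lemma follows. Derivatives with respect to a parameter commute with $J$, so the argument also gives joint smoothness in parameters.
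\end{proof}

Such a function $C$ always exists. Indeed, by Borel's lemma \cite[Theorem~1.2.6]{Hor}, any formal series $\sum_j\kappa_j(\lambda)\epsilon^j$ with smooth coefficients is, for $\lambda$ in a given compact set, the Taylor series in $\epsilon$ of a smooth function of $(\epsilon,\lambda)$.

\begin{proposition}\label{prop:integral}
There are smooth functions $A_+$, $A_-$ and $B$ on $[0,\epsilon_0]$ such that
\begin{equation}\label{eq:AB}
\epsilon^{2n-2}\int_0^{\pm a}\frac{s\,ds}{f(s,\epsilon)}=A_\pm(\epsilon)+B(\epsilon)\,\epsilon^{2n-2}\log\epsilon^{-1},
\end{equation}
with the same $B$ for both signs. Moreover,
\begin{align}
A_+(0)-A_-(0)&=\pv\int_{-a}^a\frac{ds}{s\,\zeta(s,0)}+\pv\int_{-\infty}^\infty\frac{v\,dv}{P_\lambda(v)}&&\text{if }n=1,\label{eq:A1}\\
A_\pm(0)&=\int_0^{\pm\infty}\frac{v\,dv}{P_\lambda(v)}&&\text{if }n\ge2.\label{eq:A2}
\end{align}
\end{proposition}
\begin{proof}
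By \eqref{eq:f}, we have $f(\epsilon v,\epsilon)=\epsilon^{2n}F(v,\epsilon)$ and $f(s,s\sigma)=s^{2n}Q(s,\sigma)$, where
\[
F(v,\epsilon)=P_\lambda(v)+v^{2n}\big(\zeta(\epsilon v,\epsilon)+1\big),\qquad
Q(s,\sigma)=\sum_{i=0}^{2n-1}\lambda_i\sigma^{2n-i}+\zeta(s,s\sigma)
\]
are smooth. By \eqref{eq:sign} and continuity, $F\le-c(1+v^2)^n$ for $|\epsilon v|\le a$, and $Q\le-c$ on $[-a,a]\times[-1,1]$. Splitting the integral at $s=\pm\epsilon$ gives
\begin{equation}\label{eq:split}
\epsilon^{2n-2}\int_0^{\pm a}\frac{s\,ds}{f(s,\epsilon)}=\int_0^{\pm1}\frac{v\,dv}{F(v,\epsilon)}+J[\Psi_\pm](\epsilon),\qquad
\Psi_\pm(s,\sigma)=\frac{\sigma^{2n-2}}{Q(\pm s,\pm\sigma)}.
\end{equation}
The first term on the right is smooth in $\epsilon$. Since $\Psi_-(s,\sigma)=\Psi_+(-s,-\sigma)$, \emph{the functions $\Psi_+$ and $\Psi_-$ have the same diagonal coefficients}. These vanish for $j<2n-2$. Lemma~\ref{lem:J} thus applies to both functions with the same $C=\epsilon^{2n-2}B$, which proves \eqref{eq:AB}.

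For $n\ge2$, the left-hand side of \eqref{eq:AB} equals $\int_0^{\pm a/\epsilon}v\,dv/F(v,\epsilon)$, and \eqref{eq:A2} follows by dominated convergence.

For $n=1$, apply \eqref{eq:rec} to $\Psi_+-\Psi_-$, which vanishes at the origin. As $Q(s,0)=\zeta(s,0)$ and $Q(0,\sigma)=\sigma^2P_\lambda(1/\sigma)$, the substitution $v=1/\sigma$ gives
\[
\lim_{\epsilon\to0}J[\Psi_+-\Psi_-]=\int_0^a\Big(\frac1{\zeta(s,0)}-\frac1{\zeta(-s,0)}\Big)\frac{ds}s+\int_1^\infty\Big(\frac v{P_\lambda(v)}-\frac v{P_\lambda(-v)}\Big)dv.
\]
The first terms in \eqref{eq:split} contribute $\int_{-1}^1v\,dv/P_\lambda(v)$ to $A_+(0)-A_-(0)$, and the sum is \eqref{eq:A1}.
\end{proof}

We now subtract the two equations in \eqref{eq:heights} and use \eqref{eq:AB}. The logarithmic terms cancel, leaving
\begin{equation}\label{eq:D}
\begin{aligned}
D(x_\tin,x_\tout,\epsilon):={}&\epsilon^{2n-1}\log\frac{y_\tin}{y_\tout}\\
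={}&A_+(\epsilon)-A_-(\epsilon)+\epsilon^{2n-2}\big(W_\tin(x_\tin,\epsilon)-W_\tout(x_\tout,\epsilon)\big).
\end{aligned}
\end{equation}
Thus $D$ is smooth up to $\epsilon=0$. By Lemma~\ref{lem:match}, its zeros with $\epsilon>0$ are exactly the solutions of $\Delta(x_\tin,\epsilon)=x_\tout$.

\section{Proof of Theorem \ref{thm:1}}\label{sec:n1}

Let $n=1$, and enlarge $I_\tout$ slightly so that all values of $\Delta_0$ are interior points. By \eqref{eq:W0} and \eqref{eq:A1}, $D(x_\tin,x_\tout,0)$ is the left-hand side of \eqref{eq:EE}. It vanishes at $x_\tout=\Delta_0(x_\tin)$, and
\[
\frac{\partial D}{\partial x_\tout}(x_\tin,x_\tout,0)=-\frac{1}{x_\tout^b\,\zeta(x_\tout^b,0)}\,\frac{dx_\tout^b}{dx_\tout}<0.
\]
In particular, $D(x_\tin,\cdot,0)$ has opposite signs at the ends of $I_\tout$. By compactness, these signs and the inequality $\partial D/\partial x_\tout<0$ persist for $0\le\epsilon\le\epsilon_0$. Hence $D(x_\tin,\cdot,\epsilon)$ has exactly one zero in $I_\tout$, and by the implicit function theorem this zero is a smooth function on $I_\tin\times[0,\epsilon_0]$. It equals $\Delta_0(x_\tin)$ for $\epsilon=0$ and $\Delta(x_\tin,\epsilon)$ for $\epsilon>0$. \qed

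\section{Proof of Theorem \ref{thm:2}}\label{sec:n2}

Let $n\ge2$ and write $\ell=\epsilon\log\epsilon^{-1}$. Since $1/z_\tin=-\log y_\tin$, equations \eqref{eq:heights} and \eqref{eq:AB} give
\begin{equation}\label{eq:zin}
\frac{\epsilon^{2n-1}}{z_\tin}=-A_+(\epsilon)-\epsilon^{2n-2}W_\tin(x_\tin,\epsilon)-\epsilon^{2n-3}B(\epsilon)\,\ell.
\end{equation}
The right-hand side is a smooth function of the independent variables $(x_\tin,\epsilon,\ell)$. By \eqref{eq:A2}, at $\epsilon=\ell=0$ it equals $-\int_0^\infty v\,dv/P_\lambda(v)>0$. Its reciprocal is therefore smooth for small $(\epsilon,\ell)$, which is the first formula in \eqref{eq:z}. The second follows in the same way, with $A_-$ and $W_\tout$ in place of $A_+$ and $W_\tin$.

Finally, \eqref{eq:A2} and \eqref{eq:D} show that $D(x_\tin,x_\tout,0)=M(\lambda)$. If $M(\lambda)\ne0$, then $D$ has no zero in $I_\tin\times I_\tout$ for small $\epsilon$. So $z_\tin\ne z_\tout$, and $\Delta(x_\tin,\epsilon)=x_\tout$ is impossible. \qed

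\begin{proof}[Proof of Corollary~\ref{cor:control}]
The function $D$ is smooth in $(x_\tin,x_\tout,\epsilon,\lambda)$ and equals $M(\lambda)$ for $\epsilon=0$. Solve $D=0$ for $\lambda_l$ near $\lambda_l^0$ by the implicit function theorem. By compactness and local uniqueness, the local solutions fit together over $I_\tin\times I_\tout$.
\end{proof}

\begin{remark}
The logarithm cannot in general be removed from \eqref{eq:z}. By \eqref{eq:split}, $B(0)$ is the coefficient of $s^{2n-2}$ in the Taylor series of $1/\zeta(s,0)$. If it is nonzero, then \eqref{eq:zin} shows that $\epsilon^{1-2n}z_\tin$ is not $C^{2n-2}$ at $\epsilon=0$. The logarithm drops out only when the two sides are compared, as in \eqref{eq:D}.
\end{remark}

\section{Application to the Dumortier-Roussarie-Rousseau program}\label{sec:DRR}

The normal form that \cite[Section~6]{HK} associates with the graphics $(I_2^1)$ and $(I_4^1)$ is \eqref{eq:xy} with $n=1$ and
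\begin{equation}\label{eq:DRR}
\zeta(x,0)=-1+\beta x,\qquad g(x,y,0)=-1,\qquad\beta>0,\qquad4\lambda_0+\lambda_1^2<0.
\end{equation}
The fast fibers are the parabolas $y=x^2/2+\text{const}$, so $|x_0^b|=\sqrt{x_0^2-2\delta}$. With $K=\pi\lambda_1/\sqrt{-4\lambda_0-\lambda_1^2}$, the second principal value in \eqref{eq:EE} equals $-K$. Evaluating the first one, we recover the relation found in \cite{HK}, in the form
\begin{equation}\label{eq:DRR0}
\frac1{|x_\tout^b|}+\beta=\e^{-K}\Big(\frac1{x_\tin^b}-\beta\Big).
\end{equation}
It has a solution $x_\tout^b<0$ precisely when $0<x_\tin^b<\beta^{-1}(1+\e^K)^{-1}$. Theorem~\ref{thm:1} now gives the following sharpening of \cite[Theorem~6.1]{HK}.

\begin{cor}
Assume \eqref{eq:DRR}, and let $I_\tin\subset(0,\infty)$ be a compact interval on which
\[
2\delta<x_\tin^2<2\delta+\beta^{-2}(1+\e^K)^{-2}.
\]
Then the Dulac map is defined on $I_\tin$ for small $\epsilon>0$. It extends to $\epsilon=0$ as a $C^\infty$ function of $(x_\tin,\epsilon,\lambda)$, with limit determined by \eqref{eq:DRR0}.
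\end{cor}

\end{document}
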